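\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\m{\mathfrak{m}}
\def\fc{\mathfrak{c}}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\e{\varepsilon}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\Ric{\operatorname{Ric}}

\begin{document}

\title{Mass and $p$-capacity without topological assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp inequalities between mass and capacity on asymptotically flat manifolds of nonnegative scalar curvature, in every dimension $n\ge3$ and for every topology. For minimal boundaries, the sharp $p$-Penrose inequality holds if $1<p\le2$ and fails if $2<p<n$. This settles a conjecture of Mazurowski and Yao. For arbitrary boundaries and $p=2$, we extend inequalities of Hirsch--Miao--Tam, Miao and Bray--Miao, and we prove the zero area singularity inequality of Bray and Jauregui for singularities with a global harmonic resolution.
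\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Riemannian Penrose inequality holds for horizons with any number of components. After the connected $3$-dimensional case of Huisken and Ilmanen \cite{HI}, this was shown by Bray \cite{Br} for $n=3$, by Bray and Lee \cite{BL} for $n\le7$, and recently by Bi and Zhu \cite{BZ} for all $n$; see also \cite{OA}.

The inequalities obtained from level sets of $p$-harmonic functions have a narrower scope, because they rest on the Gauss--Bonnet theorem. Let $(M^3,g)$ be orientable and asymptotically flat, with nonnegative scalar curvature and mass $\m$. Assume that $\Sigma=\p M$ is \emph{connected} and that $H_2(M,\Sigma)=0$. Let $u$ be $p$-harmonic, $1<p\le2$, with $u=0$ on $\Sigma$ and $u\to1$ at infinity. Building on \cite{AMMO,Mi}, Hirsch, Miao and Tam \cite[Theorem 1.1]{HMT} proved
\begin{align}
4\pi+\int_\Sigma H|\nabla u|&\ge a^{-2}(1+2a)\int_\Sigma|\nabla u|^2,\label{H1}\\
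c^{1/a}\Big(8\pi-a^{-1}\int_\Sigma H|\nabla u|\Big)&\le4\pi(5-p)\m,\label{H2}\\
c^{1/a}\Big(4\pi-a^{-2}\int_\Sigma|\nabla u|^2\Big)&\le4\pi(3-p)\m.\label{H3}
\end{align}
Here $a=\frac{3-p}{p-1}$, $c=a^{-1}(C_p/4\pi)^{1/(p-1)}$, and $C_p$ is the $p$-capacity of $\Sigma$. Xia, Yin and Zhou \cite{XYZ} found versions that are sharp on Schwarzschild manifolds, for $1<p<3$ and under the same topological assumptions. For minimal $\Sigma$ these give the sharp $p$-Penrose inequality, which was also proved by Xiao \cite{Xi} and by Mazurowski and Yao \cite{MY}. It is conjectured in \cite{MY} that this inequality holds for $3\le n\le7$ if $H_{n-1}(M,\Sigma)=0$.

In this paper we remove the restrictions on dimension and topology from several of these inequalities.

A complete connected manifold $(M^n,g)$, $n\ge3$, is \emph{asymptotically flat} (AF) if, outside a compact set, it is the exterior of a ball in $\R^n$ with $g_{ij}-\delta_{ij}=O_2(|x|^{-\sigma})$, $\sigma>\frac{n-2}2$, and if its scalar curvature is integrable. The boundary $\Sigma$ is assumed smooth, compact and nonempty. Its mean curvature $H$ is taken with respect to the unit normal $\nu$ pointing into $M$. A \emph{Schwarzschild exterior} is a region $\{|x|\ge r\}$ on which $1+\frac m2|x|^{2-n}>0$, with the metric $(1+\frac m2|x|^{2-n})^{4/(n-2)}\delta$. Its ADM mass is $m\in\R$, and its boundary is a horizon if $m=2r^{n-2}$.

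For $1<p<n$ let $C_p=\inf\int_M|\nabla\phi|^p$, taken over compactly supported Lipschitz functions with $\phi=1$ on $\Sigma$. With $\omega=|\mathbb S^{n-1}|$ and $\mathrm B$ the Beta function, put
\[
\m_p=\frac12\Big(\frac{C_p}{K_p}\Big)^{\frac{n-2}{n-p}},\qquad
K_p=\omega\Bigg(\frac{n-2}{\mathrm B\big(\frac{n-p}{(n-2)(p-1)},\frac12\big)}\Bigg)^{p-1}.
\]
Thus $\m_p$ is the mass of the Schwarzschild horizon whose $p$-capacity is $C_p$. We also write
\[
\fc=\m_2=\frac{C_2}{(n-2)\omega},\qquad
\|f\|_r=\Big(\frac1\omega\int_\Sigma|f|^r\Big)^{1/r},\qquad
h=\frac{\|H_+\|_{n-1}}{n-1},
\]
where $H_+=\max\{H,0\}$. For $n=3$, $h^2=\frac1{16\pi}\int_\Sigma H_+^2$.

\begin{thm}\label{t-p}
Let $(M^n,g)$, $n\ge3$, be AF with nonnegative scalar curvature and boundary $\Sigma$.
\begin{enumerate}
\item[(i)] If $H\le0$ and $1<p\le2$, then
\begin{equation}\label{e-pP}
\m\ge\m_p.
\end{equation}
Equality holds if and only if $(M,g)$ is a Schwarzschild exterior with horizon boundary.
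\item[(ii)] If $n\le7$, $h<1$ and $1<p\le2$, then $\m\ge\frac{1-h}{1+h}\,\m_p$.
\item[(iii)] If $2<p<n$, the ratio $\m_p/\m$ is unbounded among scalar-flat AF manifolds with minimal boundary and $H_{n-1}(M,\Sigma)=0$. For $n\ge4$ this remains true with $\Sigma$ connected.
\end{enumerate}
\end{thm}

So the conjecture of \cite{MY} is true exactly for $p\le2$, where its homological assumption is unnecessary. The case $p=2$ of (i) is Bray's mass--capacity inequality. For that exponent we obtain sharp results with no condition on the boundary.

\begin{thm}\label{t-2}
Let $(M^n,g)$, $n\ge3$, be AF with nonnegative scalar curvature and boundary $\Sigma$. Let $u$ be harmonic, with $u=0$ on $\Sigma$ and $u\to1$ at infinity. Set
\[
z=\frac{\|\nabla u\|_{2(n-1)/n}}{n-2},\qquad \gamma=\frac{\|\nabla u\|_{n-1}}{n-2}.
\]
Then
\begin{align}
\m&\ge2\fc-2z^2,\label{e-Z}\\
\m&\ge2\fc(1-\gamma),\label{e-G}\\
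\m&\ge\fc(1-h).\label{e-W}
\end{align}
Equality holds in \eqref{e-Z} if and only if $(M,g)$ is the exterior of a round ball with a metric $U^{4/(n-2)}\delta$, where $U>0$ is harmonic and tends to $1$. Equality holds in \eqref{e-G} exactly for Schwarzschild exteriors, and in \eqref{e-W} exactly for those with $H\ge0$.
\end{thm}

Since $2(1-\gamma)\ge1-\gamma^2$, inequality \eqref{e-G} implies \eqref{H3} for $p=2$ and every topology. For minimal boundaries, \eqref{e-pP} implies \eqref{H2} and \eqref{H3} for all $1<p\le2$ (Remark \ref{r-HMT}). Inequalities \eqref{H1} and \eqref{H2} can fail for general disconnected boundaries (Remark \ref{r-fail}).

For $n=3$, $\Sigma$ connected and $H_2(M,\Sigma)=0$, inequality \eqref{e-G} is due to Miao \cite{Mi}. In that setting \eqref{e-W}, with $H$ in place of $H_+$, is due to Bray--Miao \cite{BM} and Miao \cite{Mi}. In higher dimensions, Hirsch and Miao \cite{HM} proved mass--capacity inequalities under a pointwise upper bound for $H$ by $|\nabla u|$.

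The metric $u^{4/(n-2)}g$ has mass $\m-2\fc$, and $\Sigma$ is a zero area singularity (ZAS) of it with ZAS mass $-2z^2$. Hence \eqref{e-Z} is the Riemannian ZAS inequality for singularities with a global harmonic resolution. Robbins \cite{Ro} treated a single singularity in dimension three. Bray and Jauregui \cite{BJ,Br2} derived the inequality from their \emph{conformal conjecture}; see \cite{Ja,Ku} for work on that conjecture. We prove an approximate form of it, Proposition \ref{p-w}, and then follow their use of H\"older's inequality.

One case is left open. For $1<p<2$ and a boundary with $H>0$ somewhere, we do not prove \eqref{H3} for general topology. Nor do we obtain the Schwarzschild constant of \cite{XYZ}: the factor in Theorem \ref{t-p}(ii) is smaller than it when $0<h<1$.

The paper is organized as follows. Section 2 constructs harmonic conformal factors by a fixed point argument, and Section 3 uses them to prove Theorem \ref{t-2}. In Section 4 we deduce from \eqref{e-Z} a sharp lower bound for vector fields of unit flux. Section 5 applies it to prove Theorem \ref{t-p}(i) and (ii). The examples for (iii) are in the appendix.

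\section{Conformal factors and minimizing enclosures}

In this section and the next, $(M,g)$ and $u$ are as in Theorem \ref{t-2}. Put
\[
\kappa=(n-2)\omega,\qquad q=\frac{2(n-1)}{n-2},\qquad q'=\frac{2(n-1)}n.
\]
Call $w$ \emph{admissible} if it is positive and continuous on $M$, harmonic in the interior, and tends to $1$ at infinity. If $w$ is also $C^1$ up to $\Sigma$, define $\lambda=\lambda(w)$ by $\kappa\lambda=-\int_\Sigma\p_\nu w$. Green's formula gives
\begin{gather}
\int_\Sigma w|\nabla u|=\kappa(\fc+\lambda),\label{e-green}\\
-\int_\Sigma w\,\p_\nu w=\kappa\lambda\Big(1+\frac\lambda\fc\Big)+\int_M\Big|\nabla\Big(w+\frac\lambda\fc u\Big)\Big|^2.\label{e-energy}
\end{gather}
The metric $g_w=w^{4/(n-2)}g$ is AF, with nonnegative scalar curvature and mass $\m+2\lambda$. In this metric $\Sigma$ has capacitary function $u/w$, normalized capacity $\fc+\lambda$, area element $w^q$, and mean curvature
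\[
H_w=w^{-n/(n-2)}(q\,\p_\nu w+Hw).
\]

Attach a collar to $M$ along $\Sigma$ and extend $g$ smoothly. An \emph{enclosure} is a set $E$ of finite perimeter that contains the collar and has $E\cap M$ bounded. For admissible $w$ let
\[
A(w)=\inf_E\int_{\p^*E}w^q.
\]
We use standard facts on sets of finite perimeter \cite{Ma}. Large coordinate spheres are strictly mean convex for $g_w$. So minimizers exist, and they lie in a compact set that can be chosen locally uniformly in $w$, for the supremum norm. In particular $A(w)>0$. Unions and intersections of minimizers are minimizers, so there is a smallest one $E_w$ and a largest one $E^w$. Define the closed \emph{contact set}
\[
\Gamma(w)=\{x\in\Sigma:\ |B_r(x)\setminus E_w|>0\text{ for all }r>0\}.
\]
If $\Gamma(w)$ is empty, then $E^w$ contains a neighborhood of $\Sigma$, and $\p E^w$ is locally area minimizing for $g_w$.

Our only inputs on scalar curvature are the following known results.

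\begin{thm}\label{t-known}
Let $(M^n,g)$ be AF with nonnegative scalar curvature.
\begin{enumerate}
\item[(a)] Suppose that the outermost area minimizing enclosure $S$ of $\Sigma$ is disjoint from $\Sigma$. Then $(|S|/\omega)^{2/q}\le2\m$, and the normalized capacity of $S$ is at most $\m$.
\item[(b)] If $H\le0$, then $\m\ge\fc$. Equality holds only for a Schwarzschild exterior with horizon boundary.
\end{enumerate}
\end{thm}

For $n\le7$, part (a) is in \cite{Br,BL}. For general $n$, where $S$ may be singular, it is \cite[Theorem 1.1 and Proposition 3.6]{BZ}. Part (b) is \cite[Theorem 9]{Br} and \cite[Theorem 1.5]{HM}; it rests on the positive mass theorem, for which see \cite{BW} in high dimensions. Our results for $n\ge8$ therefore rely on recent preprints.

\begin{lma}\label{l-contact}
\begin{enumerate}
\item[(i)] $A$ is continuous in the supremum norm, and $\int_{\Gamma(w)}w^q\le A(w)$.
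\item[(ii)] If $w_j\to w$ uniformly, $x_j\in\Gamma(w_j)$ and $x_j\to x$, then $x\in\Gamma(w)$.
\item[(iii)] If $w$ is smooth up to $\Sigma$, then $H_w\ge0$ on $\Gamma(w)$.
\end{enumerate}
\end{lma}

\begin{proof}
Continuity follows from the bounds $\inf(w'/w)^q\le A(w')/A(w)\le\sup(w'/w)^q$. For $x\in\Gamma(w)$, compare $E_w$ with $E_w\cup B_r(x)$. The isoperimetric inequality gives the usual density estimate
\begin{equation}\label{e-dens}
|B_r(x)\setminus E_w|\ge c_0r^n\qquad(r\le r_0),
\end{equation}
with constants locally uniform in $w$. As $E_w$ contains the collar, $x$ lies in the essential boundary of $E_w$. By Federer's theorem $\Gamma(w)\subset\p^*E_w$ up to a set of zero area. This proves (i).

In (ii), a subsequence of $E_{w_j}$ converges in $L^1$ to a minimizer $E$ for $w$. By \eqref{e-dens}, $|B_r(x)\setminus E|>0$ for all $r$. Since $E_w\subset E$, we get $x\in\Gamma(w)$.

For (iii), work in a smooth extension of $g_w$ and suppose $H_w(x_0)<0$ at some $x_0\in\Gamma(w)$. Let $\rho$ be the signed distance to $\Sigma$ plus a small positive multiple of $\operatorname{dist}(\cdot,x_0)^2$. Then $\xi=\nabla\rho/|\nabla\rho|$ has negative divergence in a ball $B$ about $x_0$. For small $t>0$, the set $D=B\cap\{\rho<t\}$ has $D\cap M\Subset B$ and $|D\setminus E_w|>0$. For almost every such $t$, the divergence theorem gives
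\[
|\p^*(E_w\cup D)|-|\p^*E_w|\le\int_{D\setminus E_w}\operatorname{div}\xi<0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{p-w}
Let $b>0$ be a smooth function on $\Sigma$ with $qb>H$. Let $k\ge0$ and $0<\e\le1$. There exist an admissible $w$, smooth up to $\Sigma$, and a smooth $\chi:\Sigma\to[0,1]$ such that $\Gamma(w)=\emptyset$ and
\begin{gather}
-\p_\nu w=\chi bw-k(1-\chi)w\quad\text{on }\Sigma,\label{e-robin}\\
\int_\Sigma\chi w^q\le(1+\e)A(w).\label{e-chi}
\end{gather}
Moreover $\sup w+|\lambda|+A(w)\le C$, where $C$ depends only on $(M,g)$ and an upper bound for $b$.
\end{prop}

\begin{proof}
\emph{Step 1: a truncated problem.} Fix $L>0$. For continuous $f:\Sigma\to[0,L]$, let $w_f$ be the harmonic function tending to $1$ with
\[
-\p_\nu w_f+kw_f=(k+b)f.
\]
The map $f\mapsto w_f$ is affine. By the maximum principle it is continuous in the supremum norm, and $0<w_0\le w_f\le w_L$. The $w_f$ are uniformly H\"older continuous up to $\Sigma$. Their uniform closure $\cW$ is therefore a compact convex set of admissible functions.

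For $w\in\cW$, Lemma \ref{l-contact}(i) provides a smooth $\chi_w:\Sigma\to[0,1]$, equal to $1$ near $\Gamma(w)$, with $\int_\Sigma\chi_ww^q<(1+\e)A(w)$. By Lemma \ref{l-contact}(i) and (ii), the function $\chi=\chi_w$ satisfies
\begin{equation}\label{e-select}
\chi=1\text{ on }\Gamma(w'),\qquad\int_\Sigma\chi\,w'^{\,q}<(1+\e)A(w')
\end{equation}
for all $w'$ near $w$. These conditions are convex in $\chi$. A finite partition of unity on $\cW$ thus gives a continuous map $w'\mapsto\chi[w']\in C^\infty(\Sigma,[0,1])$ for which \eqref{e-select} always holds.

By Schauder's theorem, the map $w\mapsto w_{\chi[w]\min\{w,L\}}$ has a fixed point $w\in\cW$. It is $C^1$ up to $\Sigma$. With $\chi=\chi[w]$, it satisfies \eqref{e-chi} and
\begin{equation}\label{e-trunc}
-\p_\nu w=(k+b)\chi\min\{w,L\}-kw\le\chi bw.
\end{equation}

\emph{Step 2: bounds independent of $L$, $k$ and $\e$.} The function $w-u$ is positive and harmonic, tends to $0$, and has flux $\kappa(\fc+\lambda)$. Fix a large coordinate sphere $\{|x|=R_0\}$. Comparison with its capacitary function shows that the minimum of $w-u$ on it is at most $C(\fc+\lambda)$. Harnack's inequality and the maximum principle then give
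\[
w\le1+C(\fc+\lambda)|x|^{2-n}\qquad\text{for }|x|\ge R_0.
\]
Using the sphere $|x|^{n-2}=R_0^{n-2}+\fc+\lambda$ as a competitor, we get $A(w)^{2/q}\le C(1+|\lambda|)$. By \eqref{e-trunc}, H\"older's inequality and \eqref{e-chi},
\[
-\int_\Sigma w\,\p_\nu w\le\int_\Sigma\chi bw^2\le CA(w)^{2/q}\le C(1+|\lambda|).
\]
The right side of \eqref{e-energy} is quadratic in $\lambda$. Hence $|\lambda|$, $A(w)$ and $\int_M|\nabla w|^2$ are bounded. Since $w$ is positive and harmonic with $-\p_\nu w\le bw$, the Sobolev inequality and Moser iteration give $\sup w\le C$.

\emph{Step 3.} Take $L>C$. Then \eqref{e-trunc} becomes \eqref{e-robin}, so $w$ is smooth up to $\Sigma$. On $\Gamma(w)$ we have $\chi=1$, and therefore $q\p_\nu w+Hw=(H-qb)w<0$. By Lemma \ref{l-contact}(iii), $\Gamma(w)$ is empty.
\end{proof}

For these functions $w$, Theorem \ref{t-known}(a) applies to $g_w$. Since capacity is monotone under inclusion, it gives
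\begin{equation}\label{e-PB}
\big(A(w)/\omega\big)^{2/q}\le2(\m+2\lambda),\qquad \fc\le\m+\lambda.
\end{equation}

\section{Mass and the harmonic capacity}

\begin{proof}[Proof of \eqref{e-Z} and \eqref{e-G}]
Fix $b$. Let $w_j,\chi_j$ be given by Proposition \ref{p-w} with $k=j$ and $\e=1/j$, and put $\lambda_j=\lambda(w_j)$. Integrating \eqref{e-robin} gives $j\int_\Sigma(1-\chi_j)w_j\le C$. As the $w_j$ are uniformly bounded, \eqref{e-chi} yields
\begin{equation}\label{e-almost}
\int_\Sigma w_j^q\le A(w_j)+o(1).
\end{equation}
So $\|w_j\|_q^2\le2(\m+2\lambda_j)+o(1)$ by \eqref{e-PB}. By \eqref{e-green} and H\"older's inequality, $\fc+\lambda_j\le z\|w_j\|_q$. Hence
\begin{equation}\label{e-chain}
\m-2\fc=(\m+2\lambda_j)-2(\fc+\lambda_j)\ge\tfrac12\big(\|w_j\|_q-2z\big)^2-2z^2-o(1).
\end{equation}
This proves \eqref{e-Z}. Since $2/q'=1+\frac1{n-1}$, H\"older's inequality gives $z^2\le\fc\gamma$, and \eqref{e-G} follows.

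Suppose that equality holds in \eqref{e-Z}. Then \eqref{e-chain} forces $\|w_j\|_q\to2z$ and $\fc+\lambda_j\to2z^2$. Any weak limit of $w_j|_\Sigma$ in $L^q$ therefore gives equality in H\"older's inequality and has norm $2z$. It follows that $w_j|_\Sigma$ converges strongly to a positive multiple of $|\nabla u|^{(n-2)/n}$, which is smooth and positive by Hopf's lemma. Let $w$ be the admissible function with these boundary values. Then $w_j\to w$ locally uniformly in the interior.

By \eqref{e-almost}, every smooth hypersurface in the interior enclosing $\Sigma$ has $g_w$-area at least that of $\Sigma$. Hence $H_w\ge0$. In the metric $g_w$, the mass and the normalized capacity both equal $2z^2$. The capacitary function $\tilde u=u/w$ has $|\nabla\tilde u|_{g_w}=w^{-n/(n-2)}|\nabla u|$ on $\Sigma$. This is constant, and the formula also shows that $z$ is the same for $g$ and $g_w$.

For small $s\ge0$, let $z(s)$ be defined as $z$ is, using $|\nabla\tilde u|_{g_w}$ on $\{\tilde u=s\}$. Inequality \eqref{e-Z} for $(\{\tilde u\ge s\},g_w)$ reads
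\[
2z^2\ge\frac{4z^2}{1-s}-\frac{2z(s)^2}{(1-s)^2},
\]
with equality at $s=0$. Thus $z'(0)\ge0$. On the other hand, in the metric $g_w$,
\[
\frac d{ds}\Big|_{s=0}\int_{\{\tilde u=s\}}|\nabla\tilde u|^{q'}=-(q'-1)\int_\Sigma H_w|\nabla\tilde u|^{q'-1}.
\]
So $H_w=0$. By Theorem \ref{t-known}(b), $g_w$ is a Schwarzschild exterior with horizon boundary. As $1/w$ is $g_w$-harmonic, $g$ has the stated form. Conversely, equality holds for a Schwarzschild horizon, and both $\m-2\fc$ and $z$ are unchanged under $g\mapsto g_w$.

Equality in \eqref{e-G} means that equality holds in \eqref{e-Z} and that $|\nabla u|$ is constant on $\Sigma$. Then $w$ is constant on $\Sigma$, so $1/w$ is radial and $g$ is a Schwarzschild exterior. The converse is immediate.
\end{proof}

\begin{proof}[Proof of \eqref{e-W}]
Choose smooth $b_j>H_+/q$ converging uniformly to $H_+/q$. Apply Proposition \ref{p-w} with $b=b_j$, $k=0$ and $\e=1/j$. Then $\p_\nu w_j\le0$, so $w_j\ge1$ and $\lambda_j\ge0$. We combine \eqref{e-energy}, \eqref{e-robin}, H\"older's inequality for the measure with density $\chi_j$, \eqref{e-chi} and \eqref{e-PB}. The result is
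\begin{equation}\label{e-will}
\lambda_j\Big(1+\frac{\lambda_j}\fc\Big)+\frac1\kappa\int_M\Big|\nabla\Big(w_j+\frac{\lambda_j}\fc u\Big)\Big|^2\le h_j(\m+2\lambda_j),
\end{equation}
where
\[
h_j=\frac{2(1+1/j)^{2/q}}{n-2}\Big(\frac1\omega\int_\Sigma\chi_jb_j^{n-1}\Big)^{\frac1{n-1}},\qquad\limsup h_j\le h.
\]
Put $d=\fc-\m$. We may assume $d>0$. By \eqref{e-PB}, $\lambda_j\ge d$ and $\m+2\lambda_j\ge\m+\lambda_j\ge\fc$. The identity
\begin{equation}\label{e-alg}
\lambda_j(\fc+\lambda_j)=d(\m+2\lambda_j)+(\lambda_j-d)(\m+\lambda_j)
\end{equation}
and \eqref{e-will} give $d/\fc\le h_j$. This proves \eqref{e-W}.

Suppose that equality holds. If $h=0$, apply Theorem \ref{t-known}(b). Otherwise $d=\fc h>0$. Then \eqref{e-will} and \eqref{e-alg} show that $h_j\to h$, that $\lambda_j\to d$, and that $w_j\to w=1+h(1-u)$ in the Dirichlet norm. Let $\chi$ be a weak-$*$ limit of the $\chi_j$. Passing to the limit in the weak form of \eqref{e-robin} gives $qh|\nabla u|=\chi H_+w$. Hence $H>0$, and then $h_j\to h$ forces $\chi=1$. So $H_w=0$. The mass $\m+2d$ of $g_w$ equals its normalized capacity $\fc+d$, so $g_w$ is Schwarzschild by Theorem \ref{t-known}(b). Since $w$ is constant on $\Sigma$, $g$ is a Schwarzschild exterior.

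Conversely, a Schwarzschild exterior with $H\ge0$ has $\fc=r^{n-2}+\m/2$ and $h=1-\m/\fc$.
\end{proof}

We record the form in which \eqref{e-Z} will be used. For $\mu>0$ set
\begin{equation}\label{e-model}
T=\frac2{\kappa\mu},\qquad\cA(t)=\omega\big[\kappa t(1-t/T)\big]^{-q/2},\quad0<t<T.
\end{equation}
On the two-ended Schwarzschild manifold of mass $\mu$, $\cA(t)$ is the area of the symmetric sphere with $C_2=1/t$. There $t$ is a harmonic function of unit flux, the volume element is $\cA^2dt$, and the horizon is $\{t=T/2\}$.

\begin{cor}\label{c-grad}
If $\m\le\mu$ and $C_2>1/T$, then $\max_\Sigma|\nabla u|\ge C_2/\cA(1/C_2)$.
\end{cor}

\begin{proof}
Let $\vartheta=\max_\Sigma|\nabla u|/(n-2)$. Then $z^{q'}\le\fc\,\vartheta^{q'-1}$, and $z^2\ge\fc-\mu/2>0$ by \eqref{e-Z}. Hence $\vartheta\ge\fc^{1-q}(\fc-\mu/2)^{q/2}$, which is the claim.
\end{proof}

\section{Comparison with Schwarzschild via regularization}

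In this section $(N^n,g)$ is complete and connected, has no boundary, and has nonnegative scalar curvature. It has two AF ends $N_+$ and $N_-$, and the mass of $N_+$ is at most $\mu>0$. A vector field $X$ has \emph{unit flux} if $\int_Nd\psi(X)=1$ for every Lipschitz function $\psi$ that equals $0$ near the infinity of $N_-$ and $1$ near the infinity of $N_+$.

\begin{prop}\label{p-X}
If $X\in L^2(N)$ has unit flux, then for every $s>0$
\begin{equation}\label{e-X}
\int_N\big(|X|^2-s^2\big)_+\ge\int_0^T\big(1-s^2\cA(t)^2\big)_+\,dt.
\end{equation}
\end{prop}

The idea is that a set of largest volume for its capacity has a capacitary function with constant gradient along its boundary. Corollary \ref{c-grad} then says that this largest volume grows with the capacity no faster than in Schwarzschild. The variational problem is of Alt--Caffarelli type \cite{AC}. We regularize it so that no free boundary theory is needed.

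Fix a smooth function $\rho\ge0$ on $N$ that equals $|x|$ far out in both ends. Let $\zeta=e^{-\rho/j}$ for some $j\ge1$. Choose $\Lambda$ such that $\Ric\ge-\Lambda g$ and $|\nabla\zeta|+|\Delta\zeta|\le\Lambda\zeta$. For small $\delta>0$, let $\eta$ be a smooth nondecreasing function with $\eta=0$ on $(-\infty,\delta/2]$ and $\eta=1$ on $[\delta,\infty)$.

We first prove a gradient estimate in the manner of Modica \cite{Mo}.

\begin{lma}\label{l-modica}
Let $0\le\theta\le\theta_0$. Suppose that $v:N\to(0,1)$ tends to $0$ in $N_-$ and to $1$ in $N_+$, and that $\Delta v=\frac12\theta\zeta\eta'(v)$. Then
\[
|\nabla v|^2\le\theta+G_0v,
\]
where $G_0$ depends only on $\Lambda$ and $\theta_0$.
\end{lma}

\begin{proof}
Put $F=\theta\zeta\eta(v)$, $f=\Delta v\ge0$, $\xi=\nabla\zeta/\zeta$ and
\[
G=\sup_N\frac{|\nabla v|^2-F}{v(3-v)}.
\]
It suffices to bound $G$, so assume $G>0$. Far out in both ends $v$ is positive and harmonic, so $|\nabla v|\le Cv/|x|$ there. Hence the supremum is attained at some $x_0$.

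Let $\phi(v)=Gv(3-v)$, so that $\phi'\ge G$ and $\phi''=-2G$. The function $P=|\nabla v|^2-F-\phi(v)$ has its maximum $0$ at $x_0$, and there $F<|\nabla v|^2\le\theta_0+2G$. Since $\nabla F=2f\nabla v+F\xi$, Bochner's formula gives
\[
\tfrac12\Delta P=|\nabla^2v|^2+\Ric(\nabla v,\nabla v)-f^2-f\langle\xi,\nabla v\rangle-\frac{F\Delta\zeta}{2\zeta}-\tfrac12\phi'f+G|\nabla v|^2.
\]
Suppose $G$ is so large that $G>2\Lambda$ and $\Lambda\sqrt{\theta_0+2G}\le G/4$. Then $\Lambda|\nabla v|\le\phi'/4$ at $x_0$. With $e=\nabla v/|\nabla v|$, the equation $\nabla P(x_0)=0$ gives
\[
\nabla^2v(e,e)=f+\frac{\phi'}2+\frac{F\langle\xi,e\rangle}{2|\nabla v|}\ge f+\frac38\phi'.
\]
So $|\nabla^2v|^2\ge f^2+\frac34\phi'f$. It follows that $\frac12\Delta P\ge(G-\frac32\Lambda)|\nabla v|^2>0$ at $x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-X}]
Fix a smooth function $v_0$ equal to $0$ far out in $N_-$ and to $1$ far out in $N_+$. Let $\cH=v_0+D^{1,2}(N)$, where $D^{1,2}(N)\subset L^{2n/(n-2)}(N)$ is the completion of $C_c^\infty(N)$ in the Dirichlet norm. On $\cH$ define
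\[
\cE(v)=\int_N|\nabla v|^2,\qquad\cV(v)=\int_N\zeta\,\eta(v).
\]

\emph{Step 1: the least energy is at most $1/T$.} The minimizer $v_*$ of $\cE$ is harmonic, with flux $\cE(v_*)$. For a regular value $\tau\in(0,1)$, the set $\{v_*\ge\tau\}$ is an AF manifold with one end. Its capacitary function is $(v_*-\tau)/(1-\tau)$, and its capacity is $\cE(v_*)/(1-\tau)$. The gradient on its boundary tends to $0$ as $\tau\to0$. So Corollary \ref{c-grad} gives $\cE(v_*)\le1/T$.

\emph{Step 2: the variational problem.} Fix $0<t_1<t_2<T$ and $\e>0$. For $0<y\le1/t_1$ put
\[
\Psi(y)=\e t_1y+\int_{\min\{1/y,\,t_2\}}^{t_2}\cA(t)^2\,dt.
\]
Its left derivative $\Psi'$ is at least $\e t_1$. For $y>1/t_2$ we have $\Psi'(y)=\e t_1+y^{-2}\cA(1/y)^2$.

Minimize $\Psi(\cE(v))+\cV(v)$ over all $v\in\cH$ with $\cE(v)\le1/t_1$. This set is nonempty by Step 1, and $\cV$ is weakly continuous because $\zeta$ is integrable. So a minimizer $v$ exists, and $0\le v\le1$ by truncation. Write $y=\cE(v)$.

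If $v\ne v_*$, then $d\cE\ne0$ at $v$. The linear functional $\Psi'(y)\,d\cE+d\cV$ is nonnegative on the half-space $\{d\cE<0\}$, so it is a nonpositive multiple of $d\cE$. Therefore
\begin{equation}\label{e-EL}
\Delta v=\tfrac12\theta\zeta\eta'(v)\qquad\text{with }0\le\theta\le1/\Psi'(y).
\end{equation}
If $v=v_*$, this holds with $\theta=0$. Thus $v$ is smooth and has bounded gradient. Since $v-v_0\in L^{2n/(n-2)}$, it tends to $0$ in $N_-$ and to $1$ in $N_+$. It is harmonic where $v<\delta/2$ or $v>\delta$, so $0<v<1$. Lemma \ref{l-modica} applies, with $G_0$ independent of $\delta$.

Let $\Phi$ be the flux of $v$ in $N_+$. As $v$ is subharmonic, its flux through a regular level set lies in $[0,\Phi]$. For levels above $\delta$ the flux equals $\Phi$. The co-area formula gives
\begin{equation}\label{e-flux}
(1-\delta)\Phi\le y\le\Phi.
\end{equation}

\emph{Step 3: $y\le1/t_2$ if $\delta$ is small.} Suppose instead that $y>1/t_2$ along a sequence $\delta\to0$. We may assume $y\to y_\infty\in[1/t_2,1/t_1]$. Choose a regular value $\tau\in(\delta,2\delta)$ of $v$. By the maximum principle $\{v\ge\tau\}$ is connected. It is an AF manifold with capacitary function $(v-\tau)/(1-\tau)$. Its capacity $\tilde y=\Phi/(1-\tau)$ exceeds $1/T$ and tends to $y_\infty$, by \eqref{e-flux}. Corollary \ref{c-grad}, Lemma \ref{l-modica} and \eqref{e-EL} give
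\[
\frac{\tilde y^2}{\cA(1/\tilde y)^2}\le\frac1{(1-\tau)^2}\Big(\frac1{\e t_1+y^{-2}\cA(1/y)^2}+2G_0\delta\Big).
\]
In the limit this contradicts $\e t_1>0$.

\emph{Step 4: a band of small volume.} Let $\beta=1-\Phi t_1$. For small $\delta$, Step 3 and \eqref{e-flux} give
\begin{equation}\label{e-res}
\frac{\beta-\delta}\Phi=\frac{1-\delta}\Phi-t_1\ge(1-\delta)^2t_2-t_1>0.
\end{equation}
The function $\hat v=(v-\beta)_+/(1-\beta)$ lies in $\cH$, and $\cE(\hat v)=\Phi/(1-\beta)=1/t_1$. Moreover $\hat v\le v$. On the bounded set $D=\{\delta<v<\beta\}$ we have $\eta(v)=1$ and $\eta(\hat v)=0$. By the minimality of $v$,
\[
\int_D\zeta\le\cV(v)-\cV(\hat v)\le\Psi(1/t_1)=\e+\int_{t_1}^{t_2}\cA^2\,dt.
\]
Now test the flux of $X$ with $v$ truncated at the levels $\delta$ and $\beta$:
\[
(\beta-\delta)^2=\Big(\int_Ddv(X)\Big)^2\le\Phi(\beta-\delta)\int_D|X|^2.
\]
Together with \eqref{e-res}, this shows
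\[
\int_N\big(|X|^2-s^2\zeta\big)_+\ge\int_D\big(|X|^2-s^2\zeta\big)\ge(1-\delta)^2t_2-t_1-s^2\e-s^2\int_{t_1}^{t_2}\cA^2\,dt.
\]
Let $\delta\to0$, then $\e\to0$, and then $j\to\infty$, so that $\zeta\to1$. By dominated convergence,
\[
\int_N\big(|X|^2-s^2\big)_+\ge\int_{t_1}^{t_2}(1-s^2\cA^2)\,dt.
\]
The set $\{t:s\cA(t)<1\}$ is either empty or an interval with closure in $(0,T)$. In the first case \eqref{e-X} is trivial. In the second, take $t_1,t_2$ to be its endpoints.
\end{proof}

\section{Applications to the $p$-capacity}

\begin{proof}[Proof of Theorem \ref{t-p}(i)]
By Theorem \ref{t-known}(b), $\m\ge\fc>0$, and the case $p=2$ holds. Let $1<p<2$, so that $p'=p/(p-1)>2$. Let $u_p$ be the $p$-harmonic function with $u_p=0$ on $\Sigma$ and $u_p\to1$ at infinity. Set
\[
X=C_p^{-1}|\nabla u_p|^{p-2}\nabla u_p.
\]
Then $\int_M|X|^{p'}=C_p^{1-p'}$. Also $\int_Md\psi(X)=1$ whenever $\psi$ is Lipschitz, vanishes on $\Sigma$ and equals $1$ near infinity.

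For $0<\alpha<\frac{n-p}{p-1}$, the function $|x|^{-\alpha}$ is $p$-superharmonic near infinity. Comparison and interior gradient estimates give $|\nabla u_p|=O(|x|^{-\alpha-1})$. Taking $\alpha$ close to its upper limit, we see that $X\in L^2(M)$.

Let $N$ be the double of $M$, with reflection $\iota$. Extend $X$ to the second copy as $-\iota_*X$. Testing on $M$ with $\psi-\psi\circ\iota$ shows that the extension has unit flux.

Since $H\le0$, the doubled metric satisfies the corner condition of Miao \cite{Mi2}. We smooth the corner as in \cite{Mi2} and remove the negative part of the scalar curvature, which is small in $L^{n/2}$, by a conformal change. This gives smooth metrics $g_i$ on $N$ with two AF ends and nonnegative scalar curvature, such that $g_i\to g$ uniformly and the masses converge to $\m$. The field $(dV_g/dV_{g_i})X$ has unit flux for $g_i$. Apply Proposition \ref{p-X} and let $i\to\infty$. With $\mu=\m$ in \eqref{e-model}, and using $\cA(t)=\cA(T-t)$, we obtain
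\begin{equation}\label{e-half}
\int_M\big(|X|^2-s^2\big)_+\ge\int_0^{T/2}\big(\cA^{-2}-s^2\big)_+\,\cA^2\,dt\qquad(s>0).
\end{equation}
Because $p'>2$, every $r\ge0$ satisfies
\[
r^{p'}=\frac{p'(p'-2)}2\int_0^\infty(r^2-s^2)_+\,s^{p'-3}\,ds.
\]
Integrating \eqref{e-half} against this weight gives
\[
C_p^{1-p'}\ge\int_0^{T/2}\cA^{2-p'}dt=\Big(K_p(2\m)^{\frac{n-p}{n-2}}\Big)^{1-p'}.
\]
For the last equality, substitute $t=Ty$ and use $\mathrm B(\alpha,\alpha)=2\cdot4^{-\alpha}\mathrm B(\alpha,\frac12)$ with $\alpha=\frac{n-p}{(n-2)(p-1)}$. This proves \eqref{e-pP}.

If equality holds, then \eqref{e-half} is an equality for almost every $s$. Letting $s\to0$ gives $\int_M|X|^2=T/2=1/(\kappa\m)$. The Cauchy--Schwarz inequality and the flux condition give $1\le C_2\int_M|X|^2$, so $\fc\ge\m$. By Theorem \ref{t-known}(b), $(M,g)$ is a Schwarzschild exterior with horizon boundary. For that manifold $|X|=1/\cA$, and equality holds.
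\end{proof}

\begin{proof}[Proof of Theorem \ref{t-p}(ii)]
Take $w_j\ge1$ as in the proof of \eqref{e-W}. Since $n\le7$, $\p E^{w_j}$ is a smooth minimal hypersurface for $g_{w_j}$. It encloses $\Sigma$ and $g_{w_j}\ge g$, so its $p$-capacity in $g_{w_j}$ is at least $C_p$. By part (i), $\m_p\le\m+2\lambda_j$.

Inserting $\fc\le\m+\lambda_j$ in \eqref{e-will} gives $\lambda_j\le h_j(\m+\lambda_j)$. For large $j$ we have $h_j<1$, and hence
\[
\m_p\le(1+h_j)(\m+\lambda_j)\le\frac{1+h_j}{1-h_j}\,\m.
\]
Let $j\to\infty$.
\end{proof}

\begin{rem}\label{r-HMT}
For $n=3$ and in the notation of \eqref{H3}, $\m_p=\frac12\big(a\mathrm B(a,\frac12)\,c\big)^{1/a}$. We have $a\mathrm B(a,\frac12)\ge(1+1/a)^a$ for $a\ge1$. Indeed, the two sides agree at $a=1$, and their logarithmic derivatives are at least $\frac1{2(a+1)}$ and at most $\frac1{2a(a+1)}$, respectively. So \eqref{e-pP} gives $c^{1/a}\le(3-p)\m$. This implies \eqref{H3}, and also \eqref{H2} when $H=0$.
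\end{rem}

\appendix
\section{Examples for $p>2$}

We prove Theorem \ref{t-p}(iii). Horizons around submanifolds, as in the second example below, were constructed in \cite{DL}.

Let $\Omega\subset\R^n$ be a bounded smooth open set with connected complement $M$ and Euclidean mean curvature $H_0>0$. Let $\varrho$ be a positive measure of total mass $|\varrho|$, compactly supported in $\Omega$. Put $U=1+\int|x-y|^{2-n}d\varrho(y)$, and suppose that
\begin{equation}\label{e-trap}
q\,\p_\nu U+H_0U<0\quad\text{on }\Sigma=\p\Omega.
\end{equation}
Then $\Sigma$ has $H<0$ in the metric $U^{4/(n-2)}\delta$. In this metric the Robin problem $q\p_\nu w+Hw=0$ has an admissible solution $w\le1$.

The function $V=wU$ is harmonic for $\delta$, and $g=V^{4/(n-2)}\delta$ is scalar-flat with minimal boundary. Since $q\p_\nu V=-H_0V<0$, the maximum principle gives $V\ge1$. From $1\le V\le U$ we get $0<\m\le2|\varrho|$, and $C_p$ is at least the Euclidean $p$-capacity of $\Sigma$. The field $\nabla U$ is divergence free on $M$, so H\"older's inequality gives
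\begin{equation}\label{e-low}
C_p\ge(\kappa|\varrho|)^p\Big(\int_M|\nabla U|^{p'}dx\Big)^{1-p}.
\end{equation}
Note also that $H_{n-1}(M,\Sigma)\cong H_{n-2}(\overline\Omega)$, which vanishes in both examples. Fix $2<p<n$. Below, $c_0>0$ and $C$ are independent of $\ell$.

\emph{Many components, $n\ge3$.} Let $\Omega$ consist of $\ell$ unit balls, and let $\varrho$ have mass $2$ at each center. As the mutual distances tend to infinity, the left side of \eqref{e-trap} tends to $-(n-1)$, and the integral in \eqref{e-low} tends to a constant times $\ell$. For balls far enough apart we get $\m\le4\ell$ and $C_p\ge c_0\ell$. Since $\frac{n-2}{n-p}>1$, we have $\m_p/\m\to\infty$ as $\ell\to\infty$.

\emph{One component, $n\ge4$.} Let $\Omega$ be the unit neighborhood of a round circle of radius $\ell$. Let $\varrho$ be a fixed multiple of arc length on the circle, and let $r$ be the distance to the circle. As $\ell\to\infty$ we have $H_0\to n-2$, and $U\to1+Lr^{3-n}$ in $C^1$ near $\Sigma$, where $L$ is proportional to the chosen multiple. Since $q(n-3)>n-2$, condition \eqref{e-trap} holds if $L$ is fixed large and $\ell$ is large.

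We have $|\nabla U|\le Cr^{2-n}$ for $1\le r\le\ell$, and $|\nabla U|\le C\ell r^{1-n}$ for $r\ge\ell$. Hence
\[
\int_M|\nabla U|^{p'}dx\le C\ell\max\big\{1,\ell^{1-\frac{n-2}{p-1}}\big\}\log\ell.
\]
By \eqref{e-low}, $C_p\ge c_0\min\{\ell,\ell^{n-p}\}(\log\ell)^{1-p}$, while $\m\le C\ell$. Since $\frac{n-p}{n-2}<\min\{1,n-p\}$, again $\m_p/\m\to\infty$. \qed

\begin{rem}\label{r-fail}
Let $n=3$ and $p=2$. Outside two distant unit balls in $\R^3$, the two sides of \eqref{H1} are close to $20\pi$ and $24\pi$, so \eqref{H1} fails. For the metric $U^4\delta$ of the first example, $\m=4\ell$, the capacity $\fc$ is close to $3\ell$, and $\int_\Sigma H|\nabla u|\le-c_0\ell$. So \eqref{H2} fails for large $\ell$.
\end{rem}

\end{document}
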